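\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}[Lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title[Random polynomials in shrinking targets]{Counting values of random polynomials in shrinking targets by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kelmer and Yu proved an asymptotic formula, with a power saving, for the number of integer vectors of norm at most $t$ at which a random indefinite form of degree $d$ in $n$ variables takes a value in a target of measure $ct^{-\kappa}$, where $0<\kappa<n-d$. We give a short proof based on calculus and the invariance of Haar measure. It uses neither the space of lattices nor the formulas of Siegel and Rogers, and it yields a larger power saving.
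\end{abstract}
\maketitle

\section{Introduction}

The values at integer points of a non-degenerate indefinite quadratic form in three or more variables are dense in $\R$, unless the form is proportional to a rational one. This is Margulis' solution \cite{Mar} of the Oppenheim conjecture. Eskin, Margulis and Mozes \cite{EMM} went on to count the values that fall in a fixed interval, and for almost every form Athreya and Margulis \cite{AM} obtained such a count with a power saving.

For a generic form the interval can be allowed to shrink. Ghosh, Gorodnik and Nevo \cite{GGN} predicted that, in degree $d$ and $n$ variables, the integer vectors of norm at most $t$ should reach a target of size $t^{-\kappa}$ whenever $\kappa<n-d$. Kelmer and Yu \cite{KY} confirmed this by counting the solutions, and our aim is to give a simpler proof of their theorem.

To state it, fix an even $d\geq2$ and $p,q\geq1$ with $n=p+q>d$, and put
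$$F_0(v)=v_1^d+\dots+v_p^d-v_{p+1}^d-\dots-v_n^d.$$
Let $Y^{(d)}_{p,q}$ be the set of forms $g\cdot F_0(v)=F_0(vg)$ with $g\in\SL_n(\R)$. The words ``almost every $F$'' refer to Haar measure in the variable $g$. We write
$$\cN_F(I,t)=\#\{v\in\Z^n: F(v)\in I,\ \|v\|\leq t\}.$$

\begin{thm}\label{t1}
Fix $0<\kappa<n-d$ and $c>0$. Suppose that the bounded measurable sets $I_t\subset\R$, $t>0$, decrease with $t$ and have measure $|I_t|=ct^{-\kappa}$. Let $0<\nu\leq1$ satisfy $\nu<\frac{n-d-\kappa}{3}$. Then almost every $F\in Y^{(d)}_{p,q}$ satisfies, with a constant $c_F>0$,
$$\cN_F(I_t,t)=c_F|I_t|t^{n-d}+O_F(t^{n-d-\kappa-\nu})\qquad(t\geq1).$$
\end{thm}

\begin{rem}
This is the main theorem of \cite{KY}, where it is proved for the smaller range $\nu<\frac{2(n-d-\kappa)}{n^2+n+4}$. The prediction of \cite{GGN} follows on taking $I_t=(\xi-t^{-\kappa},\xi+t^{-\kappa})$.
\end{rem}

The second theorem of \cite{KY}, which treats all target intervals at once, takes one more paragraph to prove.

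\begin{thm}\label{t2}
Fix $0\leq\eta<\min\{d,n-d\}$, $0<\kappa<\frac{n-d-\eta}{2}$, and a non-decreasing function $N(t)=O(t^\eta)$. Let $0<\nu\leq1-\frac{\eta}{d}$ satisfy $\nu<\frac{n-d-\eta-2\kappa}{5}$. Then almost every $F\in Y^{(d)}_{p,q}$ satisfies
$$\cN_F(I,t)=c_F|I|t^{n-d}+O_F(|I|t^{n-d-\nu}),$$
uniformly over $t\geq 1$ and intervals $I\subset[-N(t),N(t)]$ of length at least $t^{-\kappa}$.
\end{thm}

\subsection{Outline of proof}
The proof in \cite{KY} follows \cite{Sch,AM} in passing to the space of lattices and applying the formulas of Siegel \cite{Sie} and Rogers \cite{Rog}. These formulas concern a fixed region, whereas the relevant region moves with $g$. One therefore also needs finer and finer nets in $\SL_n(\R)$, and a volume estimate that is uniform in $g$, which is proved by smoothing, in four cases. Later extensions such as \cite{GKY,BGH,HS} also rest on moment formulas of Rogers' type.

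Here all of this is replaced by a direct computation on a compact part of $\SL_n(\R)$. We compare the event $F(w)\in I$ at an integer point $w$ with a weighted average of the same event over the real points near $w$, and bound the sum of the differences in mean square. The computation rests on one observation. If $w$ is at distance $b$ from the line through $x$, then a displacement $z$ of $w$ is produced by a unimodular matrix that fixes $x$ and is within $O(\|z\|/b)$ of the identity. Since Haar measure is invariant, small displacements hardly change the probability that $F(x)$ and $F(w)$ both lie in $I$, however thin $I$ is. So only nearly parallel pairs $x,w$ contribute, and these are easy to count.

We count such pairs in section \ref{s:setup}, compute the volume in section \ref{s:vol}, and prove the mean square bound in section \ref{s:disc}. Theorems \ref{t1} and \ref{t2} are deduced in sections \ref{s:single} and \ref{s:uniform}. No result from the bibliography is used in the proofs.

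\begin{rem}
Several ideas are borrowed. The interpolation along a polynomially growing sequence of radii, and the subdivision into short intervals in section \ref{s:uniform}, come from \cite{KY}. The transitivity of $\SL_n(\R)$ on independent pairs, which we use locally, also underlies Rogers' formula. Second moments were computed directly over the coefficients of a form by Sarnak \cite{Sar} and VanderKam \cite{Van} for pair correlations, and recently by Sun, Wang and Zhao \cite{SWZ} for diagonal inequalities. The iterated averages of section \ref{s:kernel} are a standard device in approximation theory.
\end{rem}

\begin{rem}
The proofs apply to any form $F_0$ of degree $2\leq d<n$ that has a nontrivial real zero and no real critical point other than the origin. They also apply word for word when $\Z^n$ is replaced by a fixed translate $\Z^n+\alpha$, since Lemma \ref{l:pairs} and \eqref{e:unity} hold for translates. Thus for \emph{every} $\alpha\in\R^n$, $\xi\in\R$ and $\kappa<n-2$, and almost every $Q\in Y^{(2)}_{p,q}$, the inequality $|Q(v+\alpha)-\xi|<t^{-\kappa}$ has an integer solution with $\|v\|\leq t$ for all large $t$. In \cite{GKY} this exponent was obtained for rational $\alpha$ and for almost every $\alpha$.
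\end{rem}

\section{Setup and preliminaries}\label{s:setup}

\subsection{Notation}
Let $\mu$ be a Haar measure on $G=\SL_n(\R)$, and note that $n\geq3$. Vectors are rows, $B_t$ is the closed Euclidean ball of radius $t$ about the origin, and
$$\|x\wedge w\|=\Big(\sum_{i<j}(x_iw_j-x_jw_i)^2\Big)^{1/2}=\|x\|\,\dist(w,\R x).$$
Both $A\ll B$ and $A=O(B)$ mean $|A|\leq CB$, and $A\asymp B$ means $A\ll B\ll A$. The constant $C$ may depend on the data fixed in Theorems \ref{t1} and \ref{t2} and on any subscripts.

Given a measurable set $I\subset\R$ with indicator function $\chi_I$, we put
$$X_x(g)=\chi_I(F_0(xg))\qquad(x\in\R^n,\ g\in G).$$
For $x\neq0$ the function $F_0(xg)$ is a submersion in each of its two variables, so $X_x(g)$ is measurable in each of them and jointly.

\subsection{A counting lemma}
The following is the only arithmetic in the paper.

\begin{Lem}\label{l:pairs}
Let $\Lambda,\Lambda'$ be translates of $\Z^n$, and let $t\geq1$ and $R\geq0$. There are $O(t^n+t^2R^{n-1})$ pairs $(x,w)\in\Lambda\times\Lambda'$ with $x,w\in B_t$ and $\|x\wedge w\|\leq R$, uniformly in $\Lambda,\Lambda'$.
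\end{Lem}

\begin{proof}
For each $w$, subtract one admissible $x$ from all the admissible $x$. Then do the same with the roles of $x$ and $w$ exchanged. This reduces the claim to $\Lambda=\Lambda'=\Z^n$, with $(2t,4R)$ in place of $(t,R)$.

There are $O(t^n)$ pairs with $w=0$, so by symmetry we may assume $|w_1|=\max_j|w_j|>0$. Fix $x_1,w_1$ and let $m=\gcd(x_1,w_1)$. For $j\geq2$ the integer $x_1w_j-x_jw_1$ is one of the $O(1+R/m)$ multiples of $m$ in $[-R,R]$. Its value determines $w_j$ modulo $w_1/m$, which leaves $O(m)$ choices for $w_j$, and each choice determines $x_j$. The number of pairs is therefore
\[
\ll\sum_{1\leq m\leq t}(t/m)^2(m+R)^{n-1}\ll t^n+t^2R^{n-1}.\qedhere
\]
\end{proof}

\subsection{The discrepancy}\label{s:kernel}
Let $\delta_0$ be the unit mass at the origin and $\sigma$ the Lebesgue measure on $[0,1)^n$. Consider the $n$-fold convolution
$$\lambda=(\delta_0-\sigma)^{*n},$$
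a finite signed measure supported in $B_\rho$, where $\rho=n^{3/2}$. We need two properties of $\lambda$.

First, for $j\geq1$ the measure $\sigma^{*j}$ has a bounded density whose integer translates add up to $1$. The binomial theorem then shows that
\begin{equation}\label{e:unity}
\lambda=\delta_0-\phi(z)\,dz,\qquad\text{with $\phi$ bounded and}\quad\sum_{w\in\Z^n}\phi(x-w)=1.
\end{equation}
Second, convolution with $\delta_0-\sigma$ lowers the degree of a polynomial, so $\lambda$ annihilates the polynomials of degree less than $n$. Hence, if $\Psi$ is smooth on $B_{1/2}$ and its derivatives of order $n$ are bounded by $M$, Taylor's theorem gives
\begin{equation}\label{e:taylor}
\int\Psi(z/b)\,d\lambda(z)\ll Mb^{-n}\qquad(b\geq2\rho).
\end{equation}

We define the discrepancy at a point $w$, and in the ball $B_t$, by
$$Z_w(g)=\int X_{w+z}(g)\,d\lambda(z),\qquad D(g,I,t)=\sum_{w\in\Z^n\cap B_t}Z_w(g).$$

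\section{Volume estimates}\label{s:vol}

The main term comes from the following estimate; compare \cite{EMM} and \cite[\S3]{KY}. We need no uniformity in $F$, and polar coordinates suffice.

\begin{thm}\label{t:vol}
For each $F\in Y^{(d)}_{p,q}$ there are $c_F>0$ and $a=a_F>0$ such that, if $0<N\leq at^d$ and $I\subset[-N,N]$ is measurable, then
$$\vol(F^{-1}(I)\cap B_t)=|I|t^{n-d}\big(c_F+O_F(N^{1/d}/t)\big).$$
\end{thm}

\begin{proof}
Let $\tau$ be the image under $F$ of the surface measure on the unit sphere. The form $F$ has zeros on the sphere. At each of them $\nabla F$ is nonzero and, by Euler's identity, tangent to the sphere. So $0$ is an attained regular value of $F$ on the sphere, and on some interval $[-a,a]$ the measure $\tau$ has a smooth density $f$ with $f(0)>0$. Put $c_F=f(0)/(n-d)$.

By scaling we may take $t=1$. As $c_{-F}=c_F$ and $F^{-1}(0)$ is a null set, we may also assume $I\subset(0,N]$. Let $\gamma=(n-d)/d\geq1/d$. Polar coordinates and the substitution $s=r^du$ give
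$$\vol(F^{-1}(I)\cap B_1)=\int\!\!\int_0^1\chi_I(r^du)r^{n-1}\,dr\,d\tau(u)=\int_I\bigg(\frac1d\int_{u\geq s}\Big(\frac su\Big)^{\gamma}\frac{d\tau(u)}{u}\bigg)ds.$$
The range $u>a$ contributes $O_F(s^{1/d})$ to the expression in parentheses. Since $f(u)=f(0)+O_F(u)$, the range $s\leq u\leq a$ contributes
\[
\frac{f(0)}{n-d}\big(1-(s/a)^\gamma\big)+O_F\Big(\int_s^a(s/u)^{1/d}\,du\Big)=c_F+O_F(s^{1/d}).\qedhere
\]
\end{proof}

For $F=g\cdot F_0$, \eqref{e:unity} shows that $\cN_F(I,t)-D(g,I,t)$ is the integral over $F^{-1}(I)$ of the function $\sum_{w\in\Z^n\cap B_t}\phi(x-w)$. This function is $O(1)$, equals $1$ on $B_{t-\rho}$, and vanishes outside $B_{t+\rho}$. Applying Theorem \ref{t:vol} with the radii $t\pm\rho$, we get
\begin{equation}\label{e:count}
\cN_F(I,t)=|I|t^{n-d}\big(c_F+O_F(N^{1/d}/t)\big)+D(g,I,t),
\end{equation}
whenever $I\subset[-N,N]$, $N\geq1$, and $t/N^{1/d}$ is large enough in terms of $F$.

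We also need an upper bound in small balls.

\begin{Lem}\label{l:local}
Let $\cK\subset G$ be compact and $F=g\cdot F_0$ with $g\in\cK$. For measurable $I\subset\R$ and $0<r\leq\|w\|/2$,
$$\vol\big(F^{-1}(I)\cap(w+B_r)\big)\ll_\cK|I|\,r^{n-1}\|w\|^{1-d}.$$
\end{Lem}

\begin{proof}
A polynomial $P$ in one variable of degree at most $d$ has at most $d$ intervals of monotonicity, so $\int_\R\chi_I(P)|P'|\leq d|I|$. Applying this on lines parallel to the coordinate axes gives
$$\int_{w+B_r}\chi_I(F(x))\sum_{i=1}^n|\partial_iF(x)|\,dx\ll|I|r^{n-1}.$$
On this ball we have $\sum_i|\partial_iF(x)|\gg_\cK\|x\|^{d-1}\gg\|w\|^{d-1}$.
\end{proof}

\section{A discrepancy bound}\label{s:disc}

Throughout this section $I\subset\R$ is a measurable set with $|I|\leq1$. No implied constant depends on $I$.

\begin{thm}\label{t:var}
For every compact set $\cK\subset G$ and every $t>0$,
$$\int_\cK D(g,I,t)^2\,d\mu(g)\ll_\cK1+|I|t^{n-d}.$$
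\end{thm}

We begin with the change of variables described in the introduction. Let $x,w\in\R^n$ satisfy $b=\dist(w,\R x)>0$; we allow $x=0$. Choose an orthonormal basis $e_1,\dots,e_n$ with $x\in\R e_1$ and $w\in\R e_1+be_2$. For $z\in B_{1/2}$ define a matrix $h_z$ by
$$e_2h_z=e_2+z,\qquad e_3h_z=\frac{e_3}{1+\langle z,e_2\rangle},\qquad e_jh_z=e_j\quad(j\neq2,3).$$
Then $h_z\in G$, $xh_z=x$ and $wh_z=w+bz$. The matrices $h_z^{\pm1}$ and their derivatives in $z$ of order at most $n$ are bounded independently of $x$ and $w$. Substituting $h_z^{-1}g$ for $g$, we find that
\begin{equation}\label{e:move}
\int_GX_x(g)X_{w+bz}(g)\,\psi(g)\,d\mu(g)=\int_GX_x(g)X_w(g)\,\psi(h_z^{-1}g)\,d\mu(g)
\end{equation}
for every bounded measurable $\psi$ of compact support. The same holds with the factor $X_x$ omitted. The next two lemmas come from integrating \eqref{e:move} in $z$, first against Lebesgue measure and then against a rescaling of $\lambda$.

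\begin{Lem}\label{l:upper}
Let $\cK\subset G$ be compact. For $w\neq0$, and for $x,w$ linearly independent, respectively,
$$\int_\cK X_w\,d\mu\ll_\cK\frac{|I|}{\|w\|^d},\qquad\int_\cK X_xX_w\,d\mu\ll_\cK\frac{|I|^2}{\|x\|^{d-1}\|w\|^{d-1}\|x\wedge w\|}.$$
\end{Lem}

\begin{proof}
All the sets $h_z^{-1}\cK$ lie in a compact set $\cK'$ that depends only on $\cK$. With $\psi=\chi_{\cK'}$, \eqref{e:move} gives
$$\int_\cK X_xX_w\,d\mu\leq\int_{\cK'}X_xX_{w+bz}\,d\mu.$$
Average this over $z\in B_{1/2}$, using Lemma \ref{l:local} with $r=b/2\leq\|w\|/2$, to obtain
$$\int_\cK X_xX_w\,d\mu\ll_\cK\frac{|I|}{b\|w\|^{d-1}}\int_{\cK'}X_x\,d\mu.$$
Taking $x=0$, so that $b=\|w\|$, and omitting the factor $X_x$ throughout, we get the first bound. The second follows by applying the first to $\int_{\cK'}X_x\,d\mu$, since $b\|x\|=\|x\wedge w\|$.
\end{proof}

\begin{Lem}\label{l:cov}
Let $\psi\in C_c^\infty(G)$ and $T\geq2\rho$. Suppose that $T\leq\|w\|\leq2T$ and $T/2\leq\|x\|\leq3T$, and put $R=\|x\wedge w\|$. Then
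$$\int_GX_xZ_w\,\psi\,d\mu\ll_\psi\frac{|I|T^{-d}}{(1+R)(1+R/T)^n}.$$
\end{Lem}

\begin{proof}
For every compact set $\cK$, Lemma \ref{l:upper} gives
\begin{equation}\label{e:two}
\int_\cK X_x\,d\mu\ll_\cK|I|T^{-d},\qquad\int_\cK X_xX_w\,d\mu\ll_\cK\frac{|I|T^{-d}}{1+R}.
\end{equation}
For the second bound we used $X_w\leq1$ when $R\leq1$, and $|I|T^{2-d}\leq1$ when $R>1$. Let $b=\dist(w,\R x)\asymp R/T$.

Suppose that $b\leq2\rho$, so that $1+R\ll T$. By \eqref{e:unity} and Lemma \ref{l:local} with $r=\rho$, on the support of $\psi$ we have
$$|Z_w-X_w|\ll_\psi|I|T^{1-d}\ll(1+R)^{-1}.$$
The claim now follows from \eqref{e:two}.

Suppose that $b>2\rho$. Then \eqref{e:move}, with $z/b$ in place of $z$, gives
$$\int_GX_xZ_w\,\psi\,d\mu=\int_GX_x(g)X_w(g)\bigg(\int\psi(h_{z/b}^{-1}g)\,d\lambda(z)\bigg)d\mu(g).$$
The inner integral is $O_\psi(b^{-n})$ by \eqref{e:taylor}, and it vanishes for $g$ outside a compact set that depends only on $\psi$. As $b\asymp1+R/T$, the claim again follows from \eqref{e:two}.
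\end{proof}

\begin{proof}[Proof of Theorem \ref{t:var}]
Choose $\psi\in C_c^\infty(G)$ with $\psi\geq\chi_\cK$. For $T\geq2\rho$ let $W$ be the set of $w\in\Z^n\cap B_t$ with $T\leq\|w\|<2T$, and let $S_T=\sum_{w\in W}Z_w$. Then
$$\int_\cK S_T^2\,d\mu\leq\int_GS_T^2\,\psi\,d\mu=\int\bigg(\sum_{x\in W+z}\ \sum_{w\in W}\int_GX_xZ_w\,\psi\,d\mu\bigg)d\lambda(z).$$
For each $z\in B_\rho$, sort the pairs $(x,w)$ by the integer $j\geq0$ for which $2^j\leq1+\|x\wedge w\|<2^{j+1}$. Lemmas \ref{l:pairs} and \ref{l:cov} give
$$\int_\cK S_T^2\,d\mu\ll_\cK|I|T^{-d}\sum_{j\geq0}\frac{T^n+T^22^{j(n-1)}}{2^j(1+2^j/T)^n}\ll|I|T^{n-d}.$$
In the last step we used that the terms $2^{j(n-2)}(1+2^j/T)^{-n}$ add up to $O(T^{n-2})$: since $n\geq3$, they are dominated by geometric series on either side of $2^j=T$.

Finally, $D(g,I,t)=O(1)+\sum_TS_T(g)$, where $T$ runs over the numbers $2\rho,4\rho,8\rho,\dots$ up to $t$. As $n>d$, the triangle inequality in $L^2(\cK)$ completes the proof.
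\end{proof}

\section{A single shrinking target}\label{s:single}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $\beta=n-d-\kappa>3\nu$ and $t_k=k^{1/\nu}$, so that $t_{k+1}/t_k=1+O(t_k^{-\nu})$. For $t_k\leq t\leq t_{k+1}$, monotonicity gives
\begin{equation}\label{e:sandwich}
\cN_F(I_{t_{k+1}},t_k)\leq\cN_F(I_t,t)\leq\cN_F(I_{t_k},t_{k+1}).
\end{equation}
Let $(J_k,s_k)$ be either of the sequences $(I_{t_{k+1}},t_k)$ and $(I_{t_k},t_{k+1})$. Then $|J_k|s_k^{n-d}=ct_k^\beta+O(t_k^{\beta-\nu})$, and $|J_k|\leq1$ for $k\geq k_0$, say. By Theorem \ref{t:var}, for every compact set $\cK\subset G$,
$$\int_\cK\sum_{k\geq k_0}\bigg(\frac{D(g,J_k,s_k)}{t_k^{\beta-\nu}}\bigg)^2d\mu(g)\ll_\cK\sum_kt_k^{2\nu-\beta}=\sum_kk^{2-\beta/\nu}<\infty.$$
So for almost every $g\in G$ the series under the integral converges, and in particular $D(g,J_k,s_k)\ll_gt_k^{\beta-\nu}$.

Let $F=g\cdot F_0$ for such a $g$. All the $J_k$ lie in the bounded set $I_1$, so \eqref{e:count} applies for large $k$ with a fixed $N$. As $\nu\leq1$, it shows that both outer terms in \eqref{e:sandwich} are
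\[
c_Fct_k^\beta+O_F(t_k^{\beta-\nu})=c_F|I_t|t^{n-d}+O_F(t^{n-d-\kappa-\nu}).
\]
This proves the theorem for large $t$, and for bounded $t\geq1$ it is trivial.
\end{proof}

\section{Uniformity in the target}\label{s:uniform}

\begin{proof}[Proof of Theorem \ref{t2}]
Again it is enough to consider large $t$. Put $t_k=k^{1/\nu}$ and $\ell_k=t_k^{-\kappa-\nu}$, so that $\ell_k\leq1\leq\ell_kt_k^{n-d}$. Let $\cJ_k$ consist of the $O(t_k^\eta/\ell_k)$ intervals $[j\ell_k,(j+1)\ell_k)$, $j\in\Z$, that meet $[-N(t_{k+1}),N(t_{k+1})]$. Let $s_k$ be either of the sequences $t_k$ and $t_{k+1}$. For every compact set $\cK\subset G$, Theorem \ref{t:var} gives
$$\int_\cK\sum_k\sum_{J\in\cJ_k}\bigg(\frac{D(g,J,s_k)}{\ell_kt_k^{n-d-\nu}}\bigg)^2d\mu(g)\ll_\cK\sum_kt_k^{\eta+2\kappa+4\nu-(n-d)}<\infty,$$
because the last exponent is less than $-\nu$. For almost every $g$ the terms under the integral are therefore bounded. Now apply \eqref{e:count} with $N\asymp t_k^\eta$, noting that $N^{1/d}/t_k\ll t_k^{-\nu}$. For almost every $F$, all large $k$ and all $J\in\cJ_k$, we get
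\begin{equation}\label{e:cells}
\cN_F(J,s_k)=|J|t_k^{n-d}\big(c_F+O_F(t_k^{-\nu})\big).
\end{equation}

Let $t_k\leq t\leq t_{k+1}$ and let $I\subset[-N(t),N(t)]$ be an interval with $|I|\geq t^{-\kappa}$. There are unions $I^-$ and $I^+$ of members of $\cJ_k$ such that $I^-\subset I\subset I^+$ and $|I^\pm|=|I|+O(\ell_k)=|I|(1+O(t^{-\nu}))$. Since
$$\cN_F(I^-,t_k)\leq\cN_F(I,t)\leq\cN_F(I^+,t_{k+1}),$$
the theorem follows by summing \eqref{e:cells} over the intervals that make up $I^-$ and $I^+$.
\end{proof}

\end{document}
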